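\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Stable Yang--Mills connections on nearly round four-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
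\maketitle

\section{Introduction}

Let $E$ be a principal $G$-bundle over an oriented Riemannian four-manifold $M$, where $G$ is a compact connected Lie group. A connection $A$ on $E$ has curvature $F_A=F_A^++F_A^-$ and energy
$$YM(A)=\|F_A\|^2.$$
It is an {\em instanton} if $F_A^+=0$ or $F_A^-=0$. It is {\em weakly stable} if it is a critical point of $YM$ with nonnegative second variation. Local minimizers are weakly stable, and hence so are instantons on a closed manifold. When is a weakly stable connection an instanton?

Bourguignon, Lawson and Simons \cite{bls}, \cite{bl} showed that it always is on the round four-sphere if $G$ is $SU(2)$, $SU(3)$ or $U(2)$. Taubes \cite{t1} bounded from below the Morse index of the other $SU(2)$ solutions. Stern \cite{st} considered arbitrary $G$ over nonnegatively curved homogeneous four-manifolds. He showed that the two halves of the curvature of a local minimizer lie in commuting parallel subbundles of $ad(E)$. Ge and Xiao \cite{gx} used this splitting to treat irreducible connections with simple structure group on the round sphere. Some hypothesis on $M$ is needed, as is shown by an example of Yin on $\IC P^2\#\IC P^2$, described in \cite{gx}.

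In all of these positive results the test variations come from symmetries of the metric. This leaves open whether the conclusion itself depends on symmetry. Our main theorem shows that on the sphere, below any given energy, it does not.

\begin{theorem}\label{thm1}
Suppose that $G$ has simple Lie algebra, and let $\Lambda>0$. The round metric on $S^4$ has a $C^\infty$ neighborhood $\mathcal U$ with the following property. If $g$ is conformal to a metric in $\mathcal U$, then every weakly stable connection $A$ on a $G$-bundle over $(S^4,g)$ with $YM(A)\le\Lambda$ is an instanton.
\end{theorem}

A generic metric in $\mathcal U$ has no conformal vector fields. We assume nothing about the bundle or the holonomy of $A$. For general $G$ the theorem applies to each simple factor, and so extends Stern's splitting to these metrics and to weakly stable connections (Corollary \ref{split}). The neighborhood is produced by a compactness argument and depends on $\Lambda$. We do not know whether one neighborhood works for all $\Lambda$.

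The difficulty in Theorem \ref{thm1} is bubbling. A configuration of instantons and anti-instantons at very different scales has an almost nonnegative Hessian, since each piece is minimizing. The interaction between the pieces can be far smaller than the error made by using approximate Killing fields. We show that the interaction is nevertheless destabilizing. Most of this analysis applies to every four-manifold.

\begin{theorem}\label{thm2}
Suppose that $G$ has simple Lie algebra. Let $g_n\to g$ be smoothly converging metrics on a closed oriented four-manifold, and let $A_n$ be weakly stable for $g_n$, with bounded energy. Pass to a subsequence with Uhlenbeck limit $A_\infty$ and a complete list of bubbles, and let $p$ be a concentration point. Then either all bubbles at $p$ are anti-self-dual and $F^+_{A_\infty}(p)=0$, or all are self-dual and $F^-_{A_\infty}(p)=0$.
\end{theorem}

The closest earlier results on bubbling are those of Yin \cite{y}, Waldron and Yin \cite{wy}, and Gauvrit \cite{ga}. They use the Yang--Mills equation, without stability, to obtain balancing conditions, and they exclude several mixed configurations involving instantons of unit charge. For instanton bubbles these conditions give no information when the curvatures vanish at the attaching points. Theorem \ref{thm2} allows any charges, any orders of vanishing, and any bubble tree. Gauvrit and Laurain \cite{gl} bound the index of a bubbling sequence by the index and nullity of its limit. What matters here is the sign of the Hessian on those null directions.

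Our proof constructs variations from the deformations of the largest bubble at a point. Seen from outside, such a variation has a pole. We show that the pole has bounded cost in the second variation. On the other hand, it has a nonzero pairing with a variation of the opposite duality whose cost is arbitrarily small, and this violates the Cauchy--Schwarz inequality. Two ingredients come from earlier work: averaging over the quaternionic structure is the device of \cite{t1}, and the pairing is a linearized form of the instanton--anti-instanton interaction in \cite{t2} and \cite{wy}.

We also need to know that the limits of our sequences are instantons. These limits may be reducible and need not be local minimizers, so \cite{st} and \cite{gx} do not suffice. We therefore prove the round case of Theorem \ref{thm1} first, in Section \ref{round}.

\section{Preliminaries}

Until Corollary \ref{split}, the Lie algebra $\fg$ of $G$ is simple and has a fixed invariant inner product. Repeated Greek indices are summed. We usually write $F$, $d$, $\nabla$ for $F_A$, $d_A$, $\nabla_A$.

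\begin{lemma}\label{alg}
Let $\xi,\eta\in\fg$ be nonzero. Then $\eta$ does not commute with all of $[\xi,\fg]$, and the subspaces $[\xi,\fg]$ and $[\eta,\fg]$ are not orthogonal.
\end{lemma}
\begin{proof}
The algebra $\fg$ is the sum of $[\xi,\fg]$ and the centralizer of $\xi$. Both summands normalize the subalgebra generated by $[\xi,\fg]$. That subalgebra is thus a nonzero ideal, and equals $\fg$. This proves the first claim. Orthogonality would give $\ad\eta\circ\ad\xi=0$, contrary to the first claim.
\end{proof}

\subsection{The second variation}
For a compactly supported $ad(E)$ valued $1$-form $a$, the coefficient of $t^2$ in $YM(A+ta)$ is
$$Q(a)=\|da\|^2+\la F,[a\wedge a]\ra.$$
This form is conformally invariant. Since $\|F^+\|^2-\|F^-\|^2$ does not change with $t$, we have, for either sign,
\begin{equation}\label{Qpm}
Q(a)=2\|d^\pm a\|^2+2\la F^\pm,[a\wedge a]\ra.
\end{equation}
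If $A$ is weakly stable, the associated bilinear form satisfies
\begin{equation}\label{CS}
Q(a,b)^2\le Q(a)Q(b).
\end{equation}
Set $Da=(d^*a,\sqrt2\,d^+a)$ and $q(a)=2\la F^+,[a\wedge a]\ra$. Weak stability gives
\begin{equation}\label{stab}
0\le Q(a)\le\|Da\|^2+q(a).
\end{equation}
The operator $D$ takes values in $\IH\otimes ad(E)$, where $\IH=\IR\oplus\Lambda^+$. The Weitzenb\"ock formula \cite{fu} is
$$L:=DD^*=\nabla^*\nabla+V,$$
where $V$ is a universal linear expression in the Riemann curvature $Rm$ and $F^+$. If $A$ is Yang--Mills then $d^*F^+=0$, so $LF^+=0$.

Let $\omega_1,\omega_2,\omega_3$ be a local orthogonal frame of $\Lambda^+$ with $|\omega_j|^2=2$. We identify $\IH$ with $\IR^4$ by the basis $1,\omega_j/\sqrt2$. On $1$-forms set $I_0=1$ and $I_j\alpha=-i_{\alpha^\sharp}\omega_j$. The $I_j$, $j\ge1$, are anticommuting orthogonal complex structures, with $I_1I_2=\pm I_3$. Define orthogonal matrices $R_k$ by $I_kI_j=\sum_l(R_k)_{lj}I_l$. If the frame is parallel, then
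$$D^*\eta=\sum_{j=0}^3I_j\,d\eta_j,\qquad I_kD^*=D^*R_k,\qquad DI_k=R_kD.$$
For any frame,
\begin{equation}\label{quat}
|D(I_ka)-R_kDa|\le C|\nabla\omega||a|,\qquad\qquad\sum_{k=0}^3[I_ka\wedge I_ka]^+=0.
\end{equation}
The second identity holds because each $\omega_j$ is preserved by two of the $I_k$ and changes sign under the other two. Reversing the orientation gives the corresponding objects for $\Lambda^-$, which we mark with a prime.

\subsection{Bubbles}\label{bub}
Let $A_n$ be Yang--Mills connections of bounded energy for smoothly converging metrics $g_n$. We use the compactness and removable singularity theorems of Uhlenbeck \cite{u1}, \cite{u2} in the following form. A subsequence converges modulo gauge, smoothly off a finite set of {\em concentration points}, to a Yang--Mills connection which extends smoothly over these points.

The same is true at any {\em scale} $(x_n,r_n)$ with $r_n\to0$, that is, after dilating by $r_n^{-1}$ about $x_n$. The limit is then a connection on $\IR^4$ which extends to $S^4$. If it is not flat we call it a {\em bubble}, of radius $r_n$. Two scales are equivalent if their radii are comparable and their centers are at distance $O(r_n)$. Inequivalent bubbles account for disjoint portions of the energy, each of a definite size. After passing to a subsequence we may therefore assume that there is a finite list of bubbles to which no further subsequence adds. Rescaling at the maximum of $|F|$ shows that each concentration point, at each scale, carries a bubble of smaller radius. We pass to further subsequences without comment.

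Points have capacity zero in dimension four. Hence all these limits are weakly stable if the $A_n$ are. Likewise, a bounded solution of $\nabla^*\nabla\zeta+V\zeta=f$, with smooth $V$ and $f$, extends across a finite set.

\begin{lemma}\label{bounded}
If every bubble at a concentration point $p$ is anti-self-dual, then $F^+_{A_n}$ is uniformly bounded near $p$.
\end{lemma}
\begin{proof}
Otherwise, rescale at the maximum of $|F^+|$ near $p$ so that this maximum becomes $1$. The equation $LF^+=0$ and Kato's inequality give $\Delta|F^+|\ge-C|F^+|$. By the mean value inequality, the $L^2$ norm of $F^+$ on the unit ball is bounded below. By bounded convergence, the limit is a bubble with $F^+\ne0$.
\end{proof}

\section{The round sphere}\label{round}

In this section $A$ is a weakly stable connection on the round sphere. We work in a stereographic chart $\IR^4$ with its flat metric. Let $S=S^+\oplus S^-$ be the spinor space, labeled so that $\Lambda^\pm$ acts trivially on $S^\mp$. The Clifford matrices $\gamma_\mu$ are skew-Hermitian, with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=-2\delta_{\mu\nu}$. Put $\gamma(x)=x_\mu\gamma_\mu$. The Dirac operator $\cD=\gamma_\mu\nabla_\mu$ on $S\otimes ad(E)_\IC$ satisfies
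$$\cD^2=\nabla^*\nabla+\cF,\qquad\cF=\tfrac12\gamma_\mu\gamma_\nu\ad F_{\mu\nu}.$$

\subsection{Variations}
Integration by parts gives
\begin{equation}\label{Qflat}
Q(a)=\int|\nabla a|^2-|\nabla_\mu a_\mu|^2+2\re\la[F_{\mu\nu},a_\mu],a_\nu\ra.
\end{equation}
We apply $Q$ to $1$-forms with values in $S\otimes ad(E)_\IC$ by summing over real components. It remains nonnegative. The following variations are the supersymmetry transformations known from the study of instanton zero modes \cite{dd}.

\begin{lemma}\label{trace}
Let $\psi$ be a compactly supported section of $S\otimes ad(E)_\IC$, let $s>0$, and put $w=s^2+|x|^2$. Then $a_\mu=(s-\gamma(x))\gamma_\mu\psi$ satisfies
$$Q(a)=3\int w|\cD\psi|^2-12s\la\cD\psi,\psi\ra.$$
In particular the form with components $\gamma_\mu\psi$ has second variation $3\|\cD\psi\|^2$.
\end{lemma}
\begin{proof}
We use $\gamma_\mu\gamma_\nu\gamma_\mu=2\gamma_\nu$, $\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\mu=4\delta_{\nu\rho}$, and $\re\la x_\mu\nabla_\mu\psi,\psi\ra=-2\|\psi\|^2$. Since $\nabla_\nu a_\mu=(s-\gamma(x))\gamma_\mu\nabla_\nu\psi-\gamma_\nu\gamma_\mu\psi$, we find
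\begin{align*}
\|\nabla a\|^2&=4\int w|\nabla\psi|^2-4s\la\cD\psi,\psi\ra,\\
\|\nabla_\mu a_\mu\|^2&=\int w|\cD\psi|^2+16\|\psi\|^2+8s\la\cD\psi,\psi\ra-8\re\la\gamma(x)\cD\psi,\psi\ra.
\end{align*}
The last term of (\ref{Qflat}) is $4\int w\la\cF\psi,\psi\ra$. Pairing the formula for $\cD^2\psi$ with $w\psi$ gives
$$\int w\big(|\nabla\psi|^2+\la\cF\psi,\psi\ra\big)=\int w|\cD\psi|^2+4\|\psi\|^2-2\re\la\gamma(x)\cD\psi,\psi\ra.$$
Substitution in (\ref{Qflat}) proves the identity. The last assertion is its coefficient of $s^2$.
\end{proof}

Write $F^+=\sum_j\omega_j\otimes F_j^+$ and $F^-=\sum_k\omega_k'\otimes F_k^-$. Let $N$ be the space of solutions of $\cD\psi=0$ in $S^+\otimes ad(E)_\IC$ with $\psi=O(|x|^{-3})$. By the conformal covariance of the Dirac operator \cite{h}, this is the finite dimensional space of positive harmonic spinors on $S^4$.

\begin{lemma}\label{comm}
We have $[F_k^-,\psi]=0$ for all $\psi\in N$, and $[F_k^-,F_j^+]=0$.
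\end{lemma}
\begin{proof}
Let $a_\mu=\gamma_\mu\psi$, and let $\chi_R$ be a cutoff at radius $R$. By Lemma \ref{trace}, $Q(\chi_Ra)=3\int|d\chi_R|^2|\psi|^2\to0$. By (\ref{CS}), $a$ solves the Euler--Lagrange equation of (\ref{Qflat}). We have $\nabla_\mu a_\mu=0$, $\nabla^*\nabla\psi=-\cF\psi$, and $2\gamma_\mu\ad F_{\mu\nu}=\gamma_\nu\cF-\cF\gamma_\nu$. So this equation reads
$$0=\nabla^*\nabla a_\nu+2[F_{\mu\nu},a_\mu]=-\cF\gamma_\nu\psi.$$
The $\gamma_\nu$ span $Hom(S^+,S^-)$, and the $\omega_k'$ act on $S^-$ by linearly independent matrices. Hence $[F_k^-,\psi]=0$. For constant $\epsilon\in S^+$, the spinor $\gamma_\mu\gamma_\nu\epsilon\otimes F_{\mu\nu}$ lies in $N$, because $F^+$ is closed, coclosed and $O(|x|^{-4})$. This gives the second claim, which is due to \cite{bls}, \cite{bl}.
\end{proof}

\subsection{Self-duality}
\begin{theorem}\label{roundthm}
A weakly stable connection on the round four-sphere with simple structure algebra is an instanton.
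\end{theorem}
\begin{proof}
Let $\cD_s$ be the Dirac operator of the round metric $(2s/w)^2dx^2$. By conformal covariance, Lemma \ref{trace} says that $\|\cD_s\psi\|^2\ge2\la\cD_s\psi,\psi\ra$ for spinors supported in the chart. By density this holds for all spinors on $S^4$. The spectrum of $\cD_s$ is symmetric, so its nonzero eigenvalues have absolute value at least $2$. In the flat chart this means that
\begin{equation}\label{gap}
\int w|\cD\psi|^2\ge16s^2\inf_{\psi_0\in N}\int\frac{|\psi-\psi_0|^2}{w}
\end{equation}
for compactly supported positive spinors $\psi$.

Use radial gauge at the origin, so that $A_\mu=\frac12x_\nu F_{\nu\mu}(0)+O(|x|^2)$. Let $U=\sum_k[F_k^-(0),\fg]$, and let $u\in S^+\otimes U_\IC$. We test (\ref{gap}) with $\psi=\chi w^{-2}u$, where $\chi$ is a fixed cutoff equal to $1$ near the origin, and let $s\to0$. Near the origin,
$$\cD\psi=-4w^{-3}\gamma(x)u+w^{-2}\gamma_\mu[A_\mu,u].$$
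The average of $\gamma(x)\gamma_\mu\ad A_\mu$ over a sphere about the origin is $\frac14|x|^2\cF(0)+O(|x|^3)$. Also $\int|x|^2w^{-5}=s^2\int w^{-5}$ and $\int|x|^2w^{-4}=\pi^2/(3s^2)$. Therefore
$$\int w|\cD\psi|^2-16s^2\int\frac{|\psi|^2}{w}=\frac{2\pi^2}{3s^2}\la\cF(0)u,u\ra+O(s^{-1}).$$

By Lemma \ref{comm}, $u$ is orthogonal to $\psi_0(0)$ for every $\psi_0\in N$. For $\psi_0$ in the unit sphere of $N$ it follows that
$$\Big|\int\frac{\la\psi,\psi_0\ra}{w}\Big|\le C\int\frac{|x|}{w^3}\le\frac Cs,\qquad\text{while}\qquad\int\frac{|\psi_0|^2}{w}\ge c>0.$$
Hence the right side of (\ref{gap}) is $16s^2\int|\psi|^2/w+O(1)$. We conclude that $\la\cF(0)u,u\ra\ge0$.

By Lemma \ref{comm}, each $\ad F_j^+(0)$ preserves $U$. So $\cF(0)$ restricts to a nonnegative Hermitian operator on $S^+\otimes U_\IC$. This operator has trace zero, and therefore vanishes. Thus $F_j^+(0)$ commutes with $[F_k^-(0),\fg]$ for all $j,k$. By Lemma \ref{alg}, $F^+(0)=0$ or $F^-(0)=0$. The origin was arbitrary, so one of $F^\pm$ vanishes on an open set. It solves a second order equation with the principal part of the Laplacian, so it vanishes identically by unique continuation \cite{ar}.
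\end{proof}

\section{Deformations of an instanton}\label{inst}

Let $B$ be a nonflat anti-self-dual connection of finite energy on $\IR^4$, with coordinate $y$ and a constant frame $\omega_j$. Here $L=\nabla^*\nabla$, and we call the solutions of $\nabla^*\nabla\zeta=0$ {\em harmonic}. Put $\Gamma=(4\pi^2|y|^2)^{-1}$. In this section a bound $O(|y|^{-\beta})$ includes the corresponding bounds on derivatives.

\subsection{Poles}
In radial gauge at infinity we have $B=O(|y|^{-3})$. Comparing with the flat Laplacian outside a ball gives the following expansions. Existence and uniqueness follow from Kato's inequality and the maximum principle.
\begin{itemize}
\item[(a)] A harmonic section $\zeta$ of growth at most $|y|^{1/2}$ satisfies $\zeta=\zeta(\infty)+O(|y|^{-3/2})$. Every value $\zeta(\infty)$ occurs exactly once.
\item[(b)] If $f$ has compact support, then $\nabla^*\nabla\eta=f$ has a unique decaying solution, and $\eta=\Gamma m+O(|y|^{-5/2})$. By Green's formula, $\la m,\zeta(\infty)\ra=\la f,\zeta\ra$ for all bounded harmonic $\zeta$.
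\end{itemize}

Let $K$ be the $L^2$ kernel of $D$. It is invariant under the $I_k$, and contains $d\xi$ for every bounded harmonic section $\xi$ of $ad(E)$. For a compactly supported $1$-form $\alpha$, solve $L\eta=D\alpha$ as in (b). Then $P\alpha=\alpha-D^*\eta$ is the orthogonal projection of $\alpha$ to $K$. For $m\in\IH\otimes\fg$ define the {\em pole}
$$a^m=\sum_{j=0}^3I_j\,d\Gamma\otimes m_j.$$
By (b),
\begin{equation}\label{pole}
P\alpha=-a^{m(\alpha)}+O(|y|^{-7/2}),\qquad\text{where}\quad\la m(\alpha),\zeta(\infty)\ra=\la\alpha,D^*\zeta\ra
\end{equation}
for all bounded harmonic sections $\zeta$ of $\IH\otimes ad(E)$. Let $\cP_B$ be the space of all $m(\alpha)$. Since $D^*\zeta\in L^2$, we get the same space if we require the support of $\alpha$ to avoid a given finite set.

Let $\fz\subset\fg$ be the subalgebra of values at infinity of parallel sections. Transporting a nonzero component of the curvature to infinity gives an element $\xi_0\ne0$ that commutes with $\fz$. Hence
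\begin{equation}\label{zperp}
\fz^\perp\supset[\xi_0,\fg].
\end{equation}

\begin{lemma}\label{nondeg}
Let $\phi=\sum_j\omega_j\otimes\phi_j$, where the $\phi_j$ are harmonic and of growth at most $|y|^{1/2}$. If $\la\phi,[a\wedge a]\ra=0$ for all $a\in K$, then $\phi=0$.
\end{lemma}
\begin{proof}
By (a), $\phi$ is bounded. Polarization gives $\sum_j\la[\phi_j,I_ja],b\ra=0$ for $a,b\in K$. Adding the same identity for the pair $I_ka,I_kb$ isolates the term $j=k$. Replacing $a$ by $I_ka$, we get
\begin{equation}\label{toep}
\la[\phi_k,a],b\ra=0\qquad\text{for all }a,b\in K.
\end{equation}
The form $i_yF_B=y_\mu F_{\mu\nu}dy_\nu$ belongs to $K$. Moreover
$$\nabla_\nu(y_\mu\nabla_\mu\phi_k)=\nabla_\nu\phi_k+y_\mu\nabla_\mu\nabla_\nu\phi_k+[\phi_k,y_\mu F_{\mu\nu}].$$
Pair this with $\nabla_\nu\phi_k$ and integrate. The boundary terms vanish by (a), and we obtain
$$0=\|d\phi_k\|^2-2\|d\phi_k\|^2+\la[\phi_k,i_yF_B],d\phi_k\ra.$$
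By (\ref{toep}), $\phi_k$ is parallel. Then $\ad\phi_k$ preserves $K$, so (\ref{toep}) shows that it annihilates $K$. In particular $[\phi_k,\xi]$ is parallel for every bounded harmonic $\xi$, so $[\phi_k(\infty),\fg]\subset\fz$. As $\phi_k(\infty)\in\fz$, its adjoint action preserves $\fz^\perp$, and must therefore vanish there. Now (\ref{zperp}) and Lemma \ref{alg} give $\phi_k=0$.
\end{proof}

\subsection{An algebraic pairing}
Call a subspace $\cP\subset\IH\otimes\fg$ {\em ample} if it is invariant under the $R_k$, and if $\{m_0:m\in\cP\}$ contains $[\xi,\fg]$ for some $\xi\ne0$.

\begin{lemma}\label{ample}
The space $\cP_B$ is ample.
\end{lemma}
\begin{proof}
By (\ref{pole}), $m(I_k\alpha)=R_km(\alpha)$. Also $\la m(\alpha)_0,\xi(\infty)\ra=\la\alpha,d\xi\ra$ for bounded harmonic $\xi$. So the components $m(\alpha)_0$ fill out $\fz^\perp$, and (\ref{zperp}) applies.
\end{proof}

\begin{lemma}\label{pairing}
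Let $\cP$ be ample for the $R_k$, and let $\cP'$ be ample for the $R_k'$. Then
$$\beta(m,m')=\sum_{j=1}^3\la m_j,m_j'\ra$$
does not vanish identically on $\cP\times\cP'$.
\end{lemma}
\begin{proof}
By Lemma \ref{alg}, $\tau(m\otimes m')=\la m_0,m_0'\ra$ is a nonzero functional on $\cP\otimes\cP'$. Since $(R_jm)_0=-m_j$, we have $\beta=\tau\circ T$, where $T=\sum_{j=1}^3R_j\otimes R_j'$. The quaternion relations give $T^2=3\pm2T$. So $T$ is invertible on $\cP\otimes\cP'$, and $\beta\ne0$.
\end{proof}

\section{Anti-self-dual clusters}\label{cluster}

Let $A_n$ be a sequence of weakly stable connections as in Section \ref{bub}, possibly rescaled, with limit $A_\infty$. Let $p$ be a concentration point at which all bubbles are anti-self-dual. Choose a bubble $B$ at $p$, with scale $(x_n,\lambda_n)$, such that all bubbles at $p$ have radius $O(\lambda_n)$. Then
\begin{equation}\label{flat}
\text{the limit at the scale $(x_n,r_n)$ is flat whenever }\lambda_n\ll r_n\ll1.
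\end{equation}

We use normal coordinates $x$ centered at $x_n$. By Lemma \ref{bounded}, after a fixed dilation we may assume that $|Rm|+|F^+|$ is as small as we like on the unit ball $\IB$, and that $p$ is the only concentration point in its closure. Put
$$\delta_n=\sup_\IB|Rm|,\qquad\varrho=|x|+\lambda_n.$$
Choose the frame $\omega_j$ parallel along rays, so that $|\nabla\omega|\le C\delta_n|x|$. Constants are independent of $n$, and we often write $\lambda$ for $\lambda_n$.

\subsection{Variations}
Let $L^{-1}$ be the inverse of $L$ on $\IB$ with Dirichlet conditions. Because $V$ is small, $\eta=L^{-1}f$ satisfies
\begin{gather}
|\eta(x)|\le C\int_\IB\frac{|f(z)|}{|x-z|^2}\,dz,\label{green}\\
\|\varrho^{-3/4}\nabla\eta\|\le C\|\varrho^{1/4}f\|.\label{weight}
\end{gather}
The first bound follows from Kato's inequality. For the second, put $v=\varrho^{-3/4}\eta$ and pair the equation with $\varrho^{-3/2}\eta$. This gives
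$$\|\nabla v\|^2-\tfrac9{16}\|v/\varrho\|^2+\la Vv,v\ra\le\|\varrho^{1/4}f\|\,\|v/\varrho\|.$$
Hardy's inequality $\|v/\varrho\|\le C_0\|\nabla v\|$ holds with $C_0$ close to its Euclidean value $1$, and (\ref{weight}) follows. Neither estimate involves $F^-$.

Let $\alpha$ be a compactly supported $1$-form on the bubble $B$, vanishing near the concentration points of that scale. Transplant it to $\IB$ by $y=x/\lambda$ and multiply by $\lambda^{-2}$, to get a form $\alpha_n$. It is supported where $|x|\le C\lambda$, and $|\alpha_n|\le C\lambda^{-3}$, $|D\alpha_n|\le C\lambda^{-4}$. Define
$$\eta_n=L^{-1}D\alpha_n,\qquad a_n=\alpha_n-D^*\eta_n.$$
Then $Da_n=0$. By (\ref{green}) and Caccioppoli's inequality,
\begin{equation}\label{decay}
|\eta_n|\le C\varrho^{-2},\qquad\int_{r\le\varrho\le2r}|a_n|^2\le Cr^{-2}.
\end{equation}
The sections $\lambda^2\eta_n(\lambda y)$ converge to the decaying solution of $L\eta=D\alpha$ on $B$. Hence $\lambda^3a_n(\lambda y)\to P\alpha$ smoothly off the concentration points. No $L^2$ mass is lost at these points. Indeed the rescaled $\eta_n$ are bounded, so by Caccioppoli's inequality their Dirichlet integral over a ball of radius $t$ is $O(t^2)$.

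\begin{proposition}\label{holder}
On $\IB$ we have $|F^+_{A_n}|\le C\varrho^{1/2}$.
\end{proposition}
\begin{proof}
Suppose that $\kappa_n=\max|F^+|\varrho^{-1/2}\to\infty$. Let $r_n$ be the value of $\varrho$ at a maximum point. Since $F^+$ is bounded, $r_n\to0$. The sections $\phi_n(y)=\kappa_n^{-1}r_n^{-1/2}F^+(r_ny)$ satisfy
$$|\phi_n|\le(|y|+\lambda/r_n)^{1/2},\qquad|\nabla^*\nabla\phi_n|\le Cr_n^2|\phi_n|,$$
and $|\phi_n|=1$ somewhere in the closed unit ball. By the mean value inequality and bounded convergence, they converge to a nonzero harmonic section. If $r_n/\lambda\to\infty$, then by (\ref{flat}) this limit is an ordinary harmonic function bounded by $|y|^{1/2}$. Such a function vanishes. So $r_n$ is comparable to $\lambda$, and $\kappa_n^{-1}\lambda^{-1/2}F^+(\lambda y)$ converges to a nonzero harmonic section $\phi$ on $B$ of growth at most $|y|^{1/2}$.

Let $\chi$ be a fixed cutoff, supported in $\IB$ and equal to $1$ near the origin. By (\ref{quat}) and (\ref{decay}),
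$$\|D(\chi I_ka_n)\|^2\le C\int(|d\chi|^2+\varrho^2)|a_n|^2\le C|\log\lambda|.$$
By (\ref{stab}), each $q(\chi I_ka_n)$ is at least $-C|\log\lambda|$. These four numbers have sum zero by (\ref{quat}). Hence $|q(\chi a_n)|\le C|\log\lambda|$.

On the other hand, by (\ref{decay}) the region $\varrho\ge R\lambda$ contributes at most $C\kappa_n(R\lambda)^{-3/2}$ to $q(\chi a_n)$. Therefore
$$\kappa_n^{-1}\lambda^{3/2}q(\chi a_n)\longrightarrow2\la\phi,[P\alpha\wedge P\alpha]\ra,$$
and this limit must be zero. The forms $P\alpha$ are dense in $K$, and $\phi$ is bounded. So Lemma \ref{nondeg} gives $\phi=0$, a contradiction.
\end{proof}

\subsection{Transport across the necks}
We next show that the poles of $B$ survive the passage from radius $\lambda$ to radius $1$, although other bubbles may lie in between.

\begin{lemma}\label{transport}
There is a Lie algebra isomorphism $\theta$, from the fiber of the adjoint bundle of $B$ at infinity to that of $A_\infty$ at $p$, with the following property. Let $\zeta_n$ be uniformly bounded solutions of $L\zeta_n=0$ on a fixed ball about the origin. Suppose they converge to $\zeta$ on that ball and to $\hat\zeta$ at the scale $\lambda$. Then $\zeta(p)=\theta\hat\zeta(\infty)$, where $\theta$ acts trivially on $\IH$.
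\end{lemma}
\begin{proof}
Choose sequences $\lambda=\ell_0\ll\ell_1\ll\dots\ll\ell_J\ll\ell_{J+1}=1$ such that the distance from $x_n$ to each bubble at $p$ is either $O(\lambda)$ or comparable to one of $\ell_1,\dots,\ell_J$. For large $R$, call the annuli $R\ell_i\le|x|\le\ell_{i+1}/R$ {\em necks}. Below, $\varepsilon(R)$ denotes a quantity that tends to zero as $R\to\infty$, and $n$ is large depending on $R$.

On the necks, $|x|^2|F|\le\varepsilon(R)$. Otherwise there would be a scale strictly between two of the $\ell_i$ having either a nonflat limit or a concentration point other than the origin. The first is excluded by (\ref{flat}), and the second by the choice of the $\ell_i$.

At the scales $\ell_1,\dots,\ell_J$ the connection converges to the flat one. There $\zeta_n$ converges to a bounded harmonic function, hence to a constant. At the scale $\ell_0$ we have $|\nabla\hat\zeta|=O(|y|^{-5/2})$, and $\zeta$ is smooth at $p$. So $u=|\nabla\zeta_n|$ satisfies $|x|u\le\varepsilon(R)$ on the boundary of each neck.

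Consider a neck $r_0\le|x|\le r_1$. Interior estimates for $LF^+=0$ give $|\nabla V|\le C/|x|$ there. Differentiate the equation $L\zeta_n=0$ and commute derivatives. The only derivative of $F$ that arises from the commutators is $d^*F$, which vanishes. With Kato's inequality we obtain, for large $R$,
$$\Delta u\ge-\tfrac14|x|^{-2}u-C|x|^{-1}.$$
The positive function $h=r_0^{1/2}|x|^{-3/2}+r_1^{-1/2}|x|^{-1/2}$ satisfies $\Delta h\le-\frac12|x|^{-2}h$. The maximum principle then gives $u\le(\varepsilon(R)+Cr_1^2)h$. Since $r_1\le1/R$ and $\int_{r_0}^{r_1}h\,dr\le4$, the integral of $u$ along a ray through the neck is at most $\varepsilon(R)$.

Fix a unit vector $e$ whose ray misses the nonzero concentration points at each of the scales $\ell_0,\dots,\ell_J$. The segments of this ray between consecutive necks contribute $o(1)$ to the integral of $u$. So parallel transport along the ray carries $\zeta_n(R\lambda e)$ to within $\varepsilon(R)$ of $\zeta_n(e/R)$.

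The parallel transports from $\lambda e$ to $e/2$ converge, along a subsequence, to a Lie algebra isomorphism. Precede it by transport for $B$ from infinity to $e$, and follow it by transport for $A_\infty$ from $e/2$ to $p$, both along the ray. This defines $\theta$. Letting $n\to\infty$ and then $R\to\infty$ proves the lemma.
\end{proof}

In the next statement we use radial gauge for $A_\infty$ at $p$, and $a^m$ is the pole in the coordinate $x$.

\begin{proposition}\label{poles}
Suppose that $\delta_n\to0$. There is an ample space $\cP$ with the following property. For each $m\in\cP$ there are forms $a_n^0,\dots,a_n^3$ on $\IB$, with $Da_n^k=0$, such that:
\begin{itemize}
\item[(i)] $a_n^k\to I_ka$ smoothly on compact subsets of $\IB\setminus\{0\}$, where
$$a=a^m+O(|x|^{-2}),\qquad d_{A_\infty}a=da^m+O(|x|^{-3}),$$
and $a=a^m$ if $A_\infty$ is flat;
\item[(ii)] $\displaystyle\int_\IB\Big|\sum_{k=0}^3\la F^+_{A_n},[a_n^k\wedge a_n^k]\ra\Big|\to0$.
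\end{itemize}
\end{proposition}
\begin{proof}
Take $\cP=\theta\cP_B$, which is ample by Lemma \ref{ample}. Given $m$, choose $\alpha$ with $\theta m(\alpha)=-m$, and form $\eta_n$ and $a_n$ as above. By (\ref{decay}), $\eta_n$ converges in $L^1$ to some $\eta$.

To identify $\eta$, let $f$ be supported in a compact subset of $\IB\setminus\{0\}$, and put $\zeta_n=L^{-1}f$. These sections are uniformly bounded by (\ref{green}). They converge to $\zeta=L_\infty^{-1}f$, where $L_\infty$ is the operator of $A_\infty$. By (\ref{pole}) and Lemma \ref{transport},
$$\la\eta,f\ra=\lim\la D\alpha_n,\zeta_n\ra=\la D\alpha,\hat\zeta\ra=\la m(\alpha),\hat\zeta(\infty)\ra=-\la m,\zeta(p)\ra.$$
So $-\eta$ is the Dirichlet Green's function of $L_\infty$ with source $m$ at $p$. It equals $\Gamma m+O(|x|^{-1})$, with the corresponding bounds on derivatives. If $A_\infty$ is flat, it differs from $\Gamma m$ by a constant. Hence $a_n\to a=-D^*\eta$, and $a$ has the form stated in (i).

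Now set
$$c_n^k=D^*L^{-1}D(I_ka_n),\qquad a_n^k=I_ka_n-c_n^k.$$
Then $Da_n^k=0$ and $a_n^0=a_n$. By (\ref{quat}), (\ref{weight}) and (\ref{decay}),
$$\|\varrho^{-3/4}c_n^k\|\le C\delta_n\|\varrho^{5/4}a_n\|\le C\delta_n.$$
With elliptic regularity this proves (i). By (\ref{quat}) and Proposition \ref{holder}, the integral in (ii) is at most
$$C\sum_k\int\varrho^{1/2}\big(|a_n||c_n^k|+|c_n^k|^2\big)\le C\sum_k\Big(\|\varrho^{5/4}a_n\|\,\|\varrho^{-3/4}c_n^k\|+\|\varrho^{-3/4}c_n^k\|^2\Big)\le C\delta_n.\qedhere$$
\end{proof}

Proposition \ref{holder} is essential in the last step. If we knew only that $F^+$ is bounded, the natural estimate would be $C\delta_n|\log\lambda_n|$, and there is no relation between $\delta_n$ and $\lambda_n$.

\section{Nearly round spheres}

\subsection{Instability of mixed configurations}
Let $A_n$ be weakly stable, with bounded energy. Consider either the limit at some scale, or the unrescaled limit when $M=S^4$ and the metrics converge to the round one. In both cases we view the limit $A_\infty$ as a connection on the conformally round sphere. Let $\Sigma$ be the set of concentration points, together with the point at infinity in the rescaled case.

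\begin{proposition}\label{mixed}
Let $p$ be a concentration point at which all bubbles are anti-self-dual. Then neither of the following can occur:
\begin{itemize}
\item[(A)] $A_\infty$ is self-dual and not flat;
\item[(B)] $A_\infty$ is flat, and there is a concentration point $p'$ at which all bubbles are self-dual.
\end{itemize}
\end{proposition}
\begin{proof}
Choose an oriented conformal chart $x$ centered at $p$, and put $y=\bar x/|x|^2$, where $\bar x$ is the quaternionic conjugate. Then $y$ is an oriented conformal chart with $p$ at infinity. In case (B), arrange that $y(p')=0$. Choose the constant frame $\omega_k'$ in the $y$ chart so that the linear map $x\mapsto\bar x$ pulls it back to $\omega_k$. Write $b^{m'}=\sum_{k=0}^3I_k'\,d\Gamma\otimes m_k'$ for the poles in the $y$ chart. After a fixed conformal change, the metrics converge to $dx^2$ near $p$, and to $dy^2$ near $p'$ in case (B).

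Proposition \ref{poles} gives an ample space $\cP$ at $p$. In case (A), apply Section \ref{inst} to $A_\infty$ in the $y$ chart, with the orientation reversed, to get an ample space $\cP'$. In case (B), obtain $\cP'$ from Proposition \ref{poles} at $p'$, again with the orientation reversed. In both cases the coefficients of $\cP'$ lie in the fiber at $p$; in case (B) we use the flat trivialization. By Lemma \ref{pairing} we may fix $m\in\cP$ and $m'\in\cP'$ with $\beta(m,m')\ne0$.

{\em A variation of bounded cost.} Let $a_n^k$ and $a$ be as in Proposition \ref{poles}. Let $\chi$ be a cutoff equal to $1$ near $p$ and supported in $\IB$. By (\ref{stab}) and that proposition,
$$\sum_kQ(\chi a_n^k)\le\sum_k\|D(\chi a_n^k)\|^2+o(1)\le C.$$
Each term on the left is nonnegative. So $u_n=\chi a_n^0$ satisfies
\begin{equation}\label{ucost}
Q(u_n)\le C.
\end{equation}

{\em A variation of small cost.} In case (A), (\ref{pole}) gives a smooth form $b$ on the $y$ chart with $d^-b=0$ and $b=b^{m'}+O(|y|^{-7/2})$. In case (B), put $b=b^{m'}$. Measured in the $x$ chart, $b^{m'}$ is $O(|x|)$ and $b-b^{m'}$ is $O(|x|^{3/2})$.

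Let $\Sigma'=\Sigma$ in case (A), and $\Sigma'=\Sigma\setminus\{p'\}$ in case (B). Let $\chi_t$ vanish within distance $t$ of $\Sigma'$ and equal $1$ beyond distance $2t$, with $|d\chi_t|\le C/t$. Near $p$ we take it to be a function of $|x|$. Since $b$ is bounded near $\Sigma'$, we have $\|d\chi_t\wedge b\|^2\le Ct^2$.

In case (A), let $v_n$ be the transplant of $\chi_tb$ to the bundle of $A_n$. Since $F^-_{A_\infty}=0$, formula (\ref{Qpm}) gives
\begin{equation}\label{vcost}
\limsup_{n\to\infty}Q(v_n)\le Ct^2.
\end{equation}
In case (B), let $b_n^k$ be the forms given by Proposition \ref{poles} at $p'$. They converge to $I_k'b$. With a fixed cutoff $\chi'$ equal to $1$ near $p'$, put
$$v_n^k=\chi'b_n^k+(1-\chi')\chi_tI_k'b.$$
Evaluate $\sum_kQ(v_n^k)$ by (\ref{Qpm}), with the minus sign. Where $\chi'=1$ we have $d^-v_n^k=0$, and the curvature terms sum to $o(1)$ by Proposition \ref{poles}(ii). Elsewhere $v_n^k\to\chi_tI_k'b$ smoothly and $F^-\to0$. The form $I_k'b$ is again a pole, so $\limsup\sum_kQ(v_n^k)\le Ct^2$. As each term is nonnegative, $v_n=v_n^0$ satisfies (\ref{vcost}).

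{\em The cross term.} The supports of $u_n$ and $v_n$ meet in a compact set on which everything converges smoothly. Polarizing (\ref{Qpm}), and using $F^-_{A_\infty}=0$ and $d^+a=0$, we find for small $t$
$$\lim_{n\to\infty}Q(u_n,v_n)=2\la d^-(\chi a),d^-(\chi_tb)\ra=-2\int_{t\le|x|\le2t}\la da\wedge d\chi_t\wedge b\ra.$$
Replacing $da$ by $da^m$ and $b$ by $b^{m'}$ changes this by $O(t^{1/2})$. The $3$-form $\la da^m\wedge b^{m'}\ra$ is invariant under dilations. So the last expression tends, as $t\to0$, to $\pm2\int_{S^3}\la da^m\wedge b^{m'}\ra$.

Let $\sigma_j$ be the restriction of $i_x\omega_j$ to the unit sphere. On this sphere $y=\bar x$, so $a^m$ and $b^{m'}$ restrict to
$$\frac1{2\pi^2}\sum_{j=1}^3\sigma_j\otimes m_j\qquad\text{and}\qquad\frac1{2\pi^2}\sum_{j=1}^3\sigma_j\otimes m_j'.$$
Since $d(i_x\omega_j)=2\omega_j$, Stokes' theorem gives $\int_{S^3}d\sigma_j\wedge\sigma_k=4\pi^2\delta_{jk}$. Therefore
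$$\lim_{t\to0}\lim_{n\to\infty}|Q(u_n,v_n)|=\frac2{\pi^2}|\beta(m,m')|>0.$$
By (\ref{CS}), (\ref{ucost}) and (\ref{vcost}), this limit is zero. This is a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm2}]
Every bubble is weakly stable, and so is an instanton by Theorem \ref{roundthm}. Define the {\em separation} of two bubbles to be the maximum of their radii and the distance between their centers. If two bubbles of opposite duality lie at the same point of $M$, their separation tends to zero. In that case choose a pair of opposite duality whose separation $s_n$ is smallest, up to a bounded factor. Consider the limit at radius $s_n$ about the center of one of them. By minimality, at each concentration point of this scale all bubbles have the same duality.

If the limit is not flat, it is itself a bubble. Reversing the orientation if necessary, we may assume that it is self-dual. The anti-self-dual member of the pair then has radius $o(s_n)$ and lies at a concentration point. This is case (A) of Proposition \ref{mixed}. If the limit is flat, both members have radius $o(s_n)$, and they lie at distinct concentration points. This is case (B). Both cases are impossible.

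So all bubbles at $p$ have the same duality. If they are anti-self-dual, passing to the limit in Proposition \ref{holder} gives $F^+_{A_\infty}(p)=0$. The other case follows by reversing the orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By conformal invariance we need only consider metrics in $\mathcal U$. If the theorem fails, there are metrics $g_n$ converging to the round metric, and weakly stable connections $A_n$ with $YM(A_n)\le\Lambda$, none of which is an instanton. By Theorem \ref{roundthm}, the limit $A_\infty$ and all the bubbles are instantons.

We claim that one of them is self-dual and not flat. Otherwise $F^+_{A_n}$ is uniformly bounded by Lemma \ref{bounded}, and tends to zero off a finite set. Hence $\|F^+_{A_n}\|_{L^2}\to0$. For metrics near the round one, the Riemannian term in the Weitzenb\"ock formula on $\Lambda^+$ is uniformly positive. The equation $LF^+=0$ and the Kato and Sobolev inequalities then give
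$$\|F^+_{A_n}\|_{L^4}^2\le C\int|F^+_{A_n}|^3\le C\|F^+_{A_n}\|_{L^2}\|F^+_{A_n}\|_{L^4}^2.$$
So $F^+_{A_n}=0$ for large $n$, contrary to assumption. This proves the claim. In the same way, one of the limits is anti-self-dual and not flat.

By Theorem \ref{thm2}, the bubbles at any one concentration point have the same duality. If $A_\infty$ is not flat, then after reversing the orientation if necessary we are in case (A) of Proposition \ref{mixed}. If it is flat, we are in case (B). This contradiction completes the proof.
\end{proof}

\subsection{Splitting}
\begin{corollary}\label{split}
Let $G$ be any compact connected Lie group, and let $\Lambda>0$. For every metric $g$ in a $C^\infty$ neighborhood of the round metric, the following holds. If $A$ is a weakly stable connection on a $G$-bundle $E$ over $(S^4,g)$ with $YM(A)\le\Lambda$, then $ad(E)$ contains parallel bundles of ideals $k^+$ and $k^-$, with $[k^+,k^-]=0$, such that $F_A^\pm$ takes values in $k^\pm$.
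\end{corollary}
\begin{proof}
The decomposition of $\fg$ into its center and its simple ideals gives a parallel decomposition of $ad(E)$. Both $YM$ and $Q$ are additive over the summands. The central part of $F_A$ is a harmonic $2$-form on $S^4$, and so vanishes. For each simple ideal, the connection induced on the bundle with the corresponding adjoint group is weakly stable and has energy at most $\Lambda$. It is an instanton by Theorem \ref{thm1}. Let $k^+$ be the sum of the simple summands on which $A$ is self-dual, and let $k^-$ be the sum of the remaining simple summands.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} N. Aronszajn, {\em A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{bl} J.-P. Bourguignon and H. B. Lawson, {\em Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. 79 (1981), 189--230.

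\bibitem{bls} J.-P. Bourguignon, H. B. Lawson and J. Simons, {\em Stability and gap phenomena for Yang--Mills fields}, Proc. Nat. Acad. Sci. USA 76 (1979), 1550--1553.

\bibitem{dd} A. D'Adda and P. Di Vecchia, {\em Supersymmetry and instantons}, Phys. Lett. B 73 (1978), 162--166.

\bibitem{fu} D. Freed and K. Uhlenbeck, {\em Instantons and four-manifolds}, second edition, Springer, 1991.

\bibitem{ga} M. Gauvrit, {\em Pohozaev identities and bubbling obstruction for Yang--Mills fields in conformal dimension}, arXiv:2604.21514.

\bibitem{gl} M. Gauvrit and P. Laurain, {\em Morse index stability for Yang--Mills connections}, arXiv:2402.09039.

\bibitem{gx} J. Ge and L. Xiao, {\em Weakly stable irreducible Yang--Mills fields over $S^4$}, arXiv:2603.17352.

\bibitem{h} N. Hitchin, {\em Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{st} M. Stern, {\em Geometry of minimal energy Yang--Mills connections}, J. Differential Geom. 86 (2010), 163--188; arXiv:0808.0667.

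\bibitem{t1} C. H. Taubes, {\em Stability in Yang--Mills theories}, Comm. Math. Phys. 91 (1983), 235--263.

\bibitem{t2} C. H. Taubes, {\em Path-connected Yang--Mills moduli spaces}, J. Differential Geom. 19 (1984), 337--392.

\bibitem{u1} K. Uhlenbeck, {\em Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\bibitem{u2} K. Uhlenbeck, {\em Removable singularities in Yang--Mills fields}, Comm. Math. Phys. 83 (1982), 11--29.

\bibitem{wy} A. Waldron and H. Yin, {\em The Yang--Mills equation near instanton-anti-instanton configurations}, arXiv:2604.15200.

\bibitem{y} H. Yin, {\em On the blow-up of Yang--Mills fields in dimension four}, arXiv:2303.14015.

\end{thebibliography}
\end{document}
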